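\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{{\bf e}}

\begin{document}

\title{A short proof of the exponential estimate for symmetric minimizers of the elliptic system $\Delta u=W_u(u)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, by hole filling, of the theorem of Alikakos and Fusco on the exponential convergence of symmetric vector minimizers of the Allen-Cahn energy to a one-dimensional connection.
\end{abstract}

\section{Introduction}

A natural question about a bounded solution $u:\Omega\to\R^m$ of
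\begin{equation}\label{system}
\Delta u=W_u(u),\quad x\in\Omega\subseteq\R^n,
\end{equation}
is whether, far from $\partial\Omega$, it resembles a solution that depends on fewer variables. For $m\geq2$ the maximum principle is not available, and one works instead with minimizers of the energy
\[
J_D(u)=\int_D\frac12|\nabla u|^2+W(u).
\]
Alikakos and Fusco \cite{af} answered the question for minimizers with a reflection symmetry. The purpose of this note is to give a short and self-contained proof of their result, which is Theorem \ref{main} below.

For $z$ in $\R^n$ or $\R^m$ set $\hat z=(-z_1,z_2,\ldots)$. A set is \emph{symmetric} if it is invariant under this reflection, and a map $v$ is \emph{symmetric} if $v(\hat x)=\hat v(x)$. The subscript $S$ marks spaces of symmetric maps. The potential $W:\R^m\to\R$ is of class $C^2$ and satisfies
\begin{description}
\item[${\bf H}_1$] $W(\hat u)=W(u)$ for all $u\in\R^m$.
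\item[${\bf H}_2$] $W\geq0$, and there is a point $a$, with $a_1\geq0$, at which $W(a)=0$ and $W_{uu}(a)$ is positive definite.
\end{description}

\begin{definition}
Let $\Omega\subseteq\R^n$ be open and symmetric. A bounded symmetric map $u\in C^2(\Omega;\R^m)$ is a \emph{minimizer} if $J_D(u)\leq J_D(u+h)$ whenever $D\subset\Omega$ is a bounded open symmetric Lipschitz set and $h\in W_0^{1,2}(D;\R^m)$ is symmetric.
\end{definition}

Set $\Omega^+=\Omega\cap\{x_1>0\}$ and $\mathcal Z=\{z\neq a:W(z)=0\}$. We consider minimizers that satisfy, for some $M,\delta,d_0>0$,
\begin{align}
&|u|+|\nabla u|\leq M\quad\text{in }\Omega,\label{bound}\\
&|u(x)-z|>\delta\quad\text{for }z\in\mathcal Z,\ x\in\Omega^+,\ d(x,\partial\Omega^+)\geq d_0.\label{away}
\end{align}
We refer to $n,W,a,M,\delta,d_0$ as the \emph{data}.

\begin{theorem}\label{well}
Assume ${\bf H}_1$ and ${\bf H}_2$, and let $u$ be a minimizer that satisfies \eqref{bound} and \eqref{away}. There are $k_0,K_0>0$, depending only on the data, such that
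\[
|u(x)-a|+|\nabla u(x)|\leq K_0e^{-k_0d(x,\partial\Omega^+)},\quad x\in\Omega^+.
\]
\end{theorem}

\begin{theorem}\label{main}
Let $W$, $\Omega$ and $u$ be as in Theorem \ref{well}, and suppose in addition that
\begin{description}
\item[${\bf H}_3$] there is exactly one symmetric solution $\bar u:\R\to\R^m$ of $\bar u''=W_u(\bar u)$ with $\bar u(s)\to a$ as $s\to+\infty$;
\item[${\bf H}_4$] the operator $Tw=-w''+W_{uu}(\bar u)w$ is injective on $W_S^{2,2}(\R;\R^m)$.
\end{description}
There are $k,K>0$, depending only on the data, such that
\begin{equation}\label{estimate}
|u(x)-\bar u(x_1)|\leq Ke^{-kd(x,\partial\Omega)},\quad x\in\Omega.
\end{equation}
\end{theorem}

The two one-dimensional rigidity theorems of \cite{af} follow.

\begin{theorem}\label{entire}
Under the hypotheses of Theorem \ref{main}, if $\Omega=\R^n$ then $u(x)\equiv\bar u(x_1)$.
\end{theorem}

\begin{theorem}\label{half}
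Under the hypotheses of Theorem \ref{main}, if $\Omega=\{x_n>0\}$, $n\geq2$, and $u(x)=\bar u(x_1)$ on $\partial\Omega$, then $u(x)\equiv\bar u(x_1)$.
\end{theorem}

These are Theorems 1.1--1.4 of \cite{af}, with two hypotheses relaxed: there $W$ is of class $C^3$ and $\Omega$ is convex in the direction $x_1$. We do not discuss the separate theorem of \cite{af} on triple junctions.

In \cite{af}, Theorem \ref{well} is taken from Fusco \cite{fu}. Theorem \ref{main} is then obtained by writing the slices of $u-\bar u$ in polar form in $L^2$, deforming $u$ four times, iterating an inequality for the measure of a set of slices, and comparing with a solution of $\Delta\varphi=c^2\varphi$. A second proof, for cylindrical domains, is given in \cite[Theorem 6.5]{af2}. It extends the density estimates of Caffarelli and C\'ordoba \cite{cc} to the slices and concludes by linear theory. See also the monograph \cite{afs}, and Sourdis \cite{so} for another approach to the Liouville property associated with Theorem \ref{well}. Both proofs of Theorem \ref{main} first show that $u-\bar u$ is small, and only then that it decays.

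Our observation is that the first stage can be omitted. On the maps that actually occur, small or not, the excess energy over $\bar u$ is bounded above and below by multiples of the squared $W^{1,2}$ norm. By minimality, the norm of $u-\bar u$ on a cube is then controlled by its norm on the surrounding unit shell, and this forces exponential decay. The same argument with $a$ in place of $\bar u$ proves Theorem \ref{well}. Apart from textbook facts we use no outside results.

The ingredients have well-known sources. The iteration is the hole-filling device of Widman \cite{wi}, applied to minimizers by Giaquinta and Giusti \cite{gg}; obtaining exponential decay from such an energy inequality is familiar from Saint-Venant's principle \cite{to}. Interpolation across a unit shell is the usual way to bound the energy of a minimizer, as in \cite{cc}. The effective potential and the class of exponentially decaying slices come from \cite{af}, and Lemma \ref{coercive} is a variant of \cite[Lemma 2.1]{af}; for related coercivity estimates see \cite{sc} and \cite{fu2}. Note that ${\bf H}_3$ does not say that $\bar u$ minimizes the one-dimensional energy, a property used in both earlier proofs. We derive it in Lemma \ref{alternative}, in the only case in which it is needed.

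Section \ref{basic} contains the comparison and the iteration, together with the proof of Theorem \ref{well}. The effective potential is studied in Section \ref{effective}. Theorem \ref{main} is proved in Section \ref{conclusion}, and Theorems \ref{entire} and \ref{half} in Section \ref{rigidity}.

\section{The proof of Theorem \ref{main}}

We write $x=(s,\xi)$ with $s=x_1$; if $n=1$, integrations in $\xi$ are omitted. Unless otherwise stated, $c,C,\kappa$ are positive constants that depend only on the data and may change from line to line.

A variation supported in a cube with closure in $\Omega^+$ extends by reflection to a symmetric variation, so $u$ is minimal in such a cube with respect to all variations. In particular $u$ solves \eqref{system} in $\Omega^+$ and, by symmetry and continuity, in $\Omega$. We also recall that, when ${\bf H}_3$ holds,
\begin{equation}\label{baru}
|\bar u(s)-a|+|\bar u'(s)|\leq Ce^{-\kappa s},\quad s\geq0.
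\end{equation}
Indeed $\rho=|\bar u-a|^2$ tends to $0$ and, by ${\bf H}_2$, satisfies $\rho''\geq c\rho$ for large $s$. Hence $\rho$ decays exponentially, and so do $\bar u''=W_u(\bar u)$ and $\bar u'$.

\subsection{Basic lemmas}\label{basic}

Given a center $y$, let $Q_r=y+(-r,r)^n$ and $\Sigma_r=Q_{r+1}\setminus Q_r$. The function
\[
\eta_r(x)=\min\{1,(r+1-|x-y|_\infty)^+\}
\]
equals $1$ on $Q_r$, vanishes outside $Q_{r+1}$, and satisfies $|\nabla\eta_r|\leq1$. We compare $u$ on a cube $Q_R$ with a reference solution $\phi$ of \eqref{system}, in one of two situations:
\begin{description}
\item[(I)] $\overline Q_R\subset\Omega^+$, and $\phi=a$;
\item[(II)] $Q_R$ is \emph{central}, meaning that $y_1=0$ and $B_{(\sqrt n+1)R}(y)\subset\Omega$, and $\phi(x)=\bar u(s)$.
\end{description}
Set $v=u-\phi$ and $\Phi(s,z)=W(\phi+z)-W(\phi)-W_u(\phi)\cdot z$, and define
\[
E_D(w)=\int_D\frac12|\nabla w|^2+\Phi(s,w),\qquad N_D(w)=\int_D|\nabla w|^2+|w|^2.
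\]
By Taylor's formula,
\begin{equation}\label{upper}
|\Phi(s,w)|\leq C|w|^2,\qquad |E_D(w)|\leq CN_D(w),
\end{equation}
where $C$ depends also on a bound for $|w|$. Since $\Delta\phi=W_u(\phi)$, the difference
\[
J_D(\phi+w)-E_D(w)=J_D(\phi)+\int_D\nabla\phi\cdot\nabla w+W_u(\phi)\cdot w
\]
depends on $w$ only through its boundary values. Therefore $v$ minimizes $E_{Q_r}$, for $r\leq R$, among maps with its own boundary values: among all such maps in case (I), and among the symmetric ones in case (II).

\begin{lemma}\label{replace}
In case {\rm(I)} or {\rm(II)}, let $0<r\leq R-1$ and let $w:Q_{r+1}\to\R^m$ be Lipschitz, and symmetric in case {\rm(II)}. Then
\[
E_{Q_{r+1}}(\eta_rv)\leq E_{Q_r}(w)+C\big(N_{\Sigma_r}(v)+N_{\Sigma_r}(w)\big),
\]
where $C$ depends also on a bound for $|w|$.
\end{lemma}

\begin{proof}
The map $w^*=(1-\eta_r)v+\eta_rw$ is an admissible competitor, so $E_{Q_{r+1}}(v)\leq E_{Q_{r+1}}(w^*)$. On $Q_r$ we have $\eta_rv=v$ and $w^*=w$. Hence
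\[
E_{Q_{r+1}}(\eta_rv)\leq E_{Q_r}(w)+E_{\Sigma_r}(w^*)+E_{\Sigma_r}(\eta_rv)-E_{\Sigma_r}(v),
\]
and we estimate the last three terms by \eqref{upper}.
\end{proof}

\begin{lemma}\label{decay}
In case {\rm(I)} or {\rm(II)}, suppose that
\begin{equation}\label{lower}
E_{Q_{r+1}}(\eta_rv)\geq cN_{Q_r}(v)\quad\text{for }0<r\leq R-1.
\end{equation}
Then $|v|+|\nabla v|\leq Ce^{-\kappa R}$ in $Q_{R/2}$.
\end{lemma}

\begin{proof}
Since $v$ and $\nabla v$ are bounded we may assume $R\geq4$. Let $f(r)=N_{Q_r}(v)$. By \eqref{lower} and Lemma \ref{replace} with $w=0$ we have $f(r)\leq C_1(f(r+1)-f(r))$, that is,
\[
f(r)\leq\theta f(r+1),\qquad\theta=\frac{C_1}{1+C_1}<1.
\]
Iteration gives
\[
f(R/2+1)\leq\theta^{R/2-2}f(R)\leq CR^n\theta^{R/2}\leq Ce^{-2\kappa R}.
\]
Finally $|\Delta v|=|W_u(u)-W_u(\phi)|\leq C|v|$. The interior $W^{2,p}$ estimates for the Laplacian \cite[Theorem 9.11]{gt} and the Sobolev embedding then yield
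\[
|v(x)|+|\nabla v(x)|\leq C\|v\|_{L^2(B_1(x))}\leq Cf(R/2+1)^{1/2},\quad x\in Q_{R/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{well}]
Let $y\in\Omega^+$ and $d=d(y,\partial\Omega^+)$. By \eqref{bound} we may assume $d>d_0$. With $R=(d-d_0)/\sqrt n$ we are in case (I), and by \eqref{away} $u$ maps $Q_R$ into the compact set $\{z:|z|\leq M,\ d(z,\mathcal Z)\geq\delta\}$. On this set $W$ can vanish only at $a$, so ${\bf H}_2$ gives $W(z)\geq c|z-a|^2$ there. Since $\Phi(s,z)=W(a+z)\geq0$, we get
\[
E_{Q_{r+1}}(\eta_rv)\geq E_{Q_r}(v)\geq cN_{Q_r}(v).
\]
This is \eqref{lower}, and Lemma \ref{decay} gives the estimate at $y$.
\end{proof}

\subsection{The effective potential}\label{effective}

From now on $\phi=\bar u$, and our aim is to verify \eqref{lower} in case (II). If $x$ lies in a central cube $Q_R$ and $s>0$, then $B_R(x)\subset\Omega$ and $s<R$, so $d(x,\partial\Omega^+)\geq s$. By Theorem \ref{well}, \eqref{baru} and symmetry there are $k_1,K_1>0$, depending only on the data, such that
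\begin{equation}\label{vexp}
|v|+|\nabla v|\leq K_1e^{-k_1|s|}\quad\text{in every central cube.}
\end{equation}
Let $H=W_S^{1,2}(\R;\R^m)$, let $\|\cdot\|$ be the norm of $L^2(\R)$, and set
\[
\K=\{w\in H:\ |w|,|w'|\leq K_1e^{-k_1|s|}\ \text{a.e.}\},\qquad
\e(w)=\int_\R\frac12|w'|^2+\Phi(s,w).
\]
The \emph{effective potential} $\e$ is of class $C^1$ on $H$. By the Ascoli-Arzel\`a theorem $\K$ is compact for uniform convergence, and by dominated convergence and the weak lower semicontinuity of $\|w'\|$, $\e$ is lower semicontinuous on $\K$.

If $Q_R$ is central and $r\leq R-1$, then \eqref{vexp} shows that every slice $(\eta_rv)(\cdot,\xi)$, extended by zero, belongs to $\K$. Moreover
\begin{equation}\label{slices}
E_{Q_{r+1}}(\eta_rv)=\int\Big(\e\big((\eta_rv)(\cdot,\xi)\big)+\frac12\|\nabla_\xi(\eta_rv)(\cdot,\xi)\|^2\Big)d\xi,
\end{equation}
where $\xi$ ranges over an $(n-1)$-dimensional cube of side $2r+2$.

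\begin{lemma}\label{alternative}
At least one of the following holds:
\begin{description}
\item[(i)] $\e\geq0$ on $H$, and $\e>0$ on $\K\setminus\{0\}$;
\item[(ii)] every central cube $Q_R$ has $R\leq R_0$, where $R_0$ depends only on the data.
\end{description}
\end{lemma}

\begin{proof}
Let $\mu=\min_\K\e$, and suppose first that $\mu=\inf_H\e$. Then every $w\in\K$ with $\e(w)=\mu$ is a critical point of $\e$ on $H$. The distribution $-w''+W_u(\bar u+w)-W_u(\bar u)$ is symmetric by ${\bf H}_1$ and annihilates symmetric test maps, so it vanishes. Thus $\bar u+w$ is a solution as in ${\bf H}_3$, and $w=0$. Hence $\mu=0$ and (i) holds.

Otherwise, by density, we can fix a smooth compactly supported $\psi\in H$, depending only on the data, with $\e(\psi)<\mu$. Let $Q_R$ be central, with $r=R-1\geq1$ so large that $\psi$ is supported in $(-r,r)$. From \eqref{slices}, Lemma \ref{replace} with $w(x)=\psi(s)$, and \eqref{vexp} we get
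\[
\mu(2r+2)^{n-1}\leq E_{Q_{r+1}}(\eta_rv)\leq\e(\psi)(2r)^{n-1}+C\int_{\Sigma_r}e^{-2k_1|s|}dx.
\]
The last integral is at most $C(r^{n-2}+r^{n-1}e^{-2k_1r})$. Dividing by $(2r)^{n-1}$ gives $0<\mu-\e(\psi)\leq C/r$, which proves (ii).
\end{proof}

\begin{lemma}\label{coercive}
If {\rm(i)} holds, then $\e(w)\geq c(\|w\|^2+\|w'\|^2)$ for all $w\in\K$.
\end{lemma}

\begin{proof}
Since $0$ minimizes $\e$ on $H$, the second variation
\[
q(w)=\int_\R|w'|^2+W_{uu}(\bar u)w\cdot w
\]
is nonnegative on $H$. It is the quadratic form of the self-adjoint operator $T$ on $L_S^2(\R;\R^m)$. Replacing $W_{uu}(\bar u(s))$ by $W_{uu}(a)$ for $s>0$ and by $W_{uu}(\hat a)$ for $s<0$ turns $T$ into an operator with a positive lower bound. The difference is a bounded potential that vanishes at infinity, so by Weyl's theorem \cite[Section XIII.4]{rs} the two operators have the same essential spectrum. Thus $0$ is not in the essential spectrum of $T$, and by ${\bf H}_4$ it is not an eigenvalue. It follows that $q(w)\geq4\lambda\|w\|^2$ on $H$ for some $\lambda>0$.

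By Taylor's formula there is $\varepsilon>0$ such that
\[
\e(w)\geq\frac12q(w)-\lambda\|w\|^2\geq\lambda\|w\|^2\quad\text{if }\sup|w|\leq\varepsilon.
\]
On the compact set $\{w\in\K:\sup|w|\geq\varepsilon\}$ the norm $\|w\|$ is bounded, while $\e$, being positive and lower semicontinuous, has a positive lower bound. Hence $\e(w)\geq c\|w\|^2$ on all of $\K$. To conclude, note that $\|w'\|^2\leq2\e(w)+C\|w\|^2$ by \eqref{upper}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}\label{conclusion}

Let $x=(s,\xi)\in\Omega$, where by symmetry we may take $s\geq0$. It suffices to show that
\begin{equation}\label{final}
B_{(\sqrt n+2)R}(x)\subset\Omega\quad\Rightarrow\quad|u(x)-\bar u(s)|\leq Ce^{-\kappa R}.
\end{equation}
\begin{description}
\item[Case 1] $s\geq R/2$. Then $d(x,\partial\Omega^+)\geq R/2$, and \eqref{final} follows from Theorem \ref{well} and \eqref{baru}.
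\item[Case 2] $s<R/2$. Then the cube $Q_R$ with center $(0,\xi)$ is central, and $x\in Q_{R/2}$. If alternative (ii) of Lemma \ref{alternative} holds, then $R\leq R_0$ and \eqref{final} follows from the boundedness of $u$ and $\bar u$. If (i) holds, then \eqref{slices} and Lemma \ref{coercive} give
\[
E_{Q_{r+1}}(\eta_rv)\geq cN_{Q_{r+1}}(\eta_rv)\geq cN_{Q_r}(v),\quad0<r\leq R-1.
\]
This is \eqref{lower}, and \eqref{final} follows from Lemma \ref{decay}.
\end{description}
The proof of Theorem \ref{main} is complete.\qed

\subsection{The proof of Theorems \ref{entire} and \ref{half}}\label{rigidity}

Theorem \ref{entire} follows by letting $R\to+\infty$ in \eqref{final}.

For Theorem \ref{half}, extend $v=u-\bar u$ by zero to a Lipschitz map on $\R^n$. Center the cubes at the origin, and set $f(r)=N_{Q_r}(v)$ and $g=\eta_rv$. Since $g\in W_0^{1,2}(Q_{r+1}\cap\Omega;\R^m)$, the proof of Lemma \ref{replace} with $w=0$ applies on $Q_{r+1}\cap\Omega$ and gives
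\[
E_{Q_{r+1}}(g)\leq C(f(r+1)-f(r)).
\]
The half-space contains arbitrarily large central cubes, so $\e\geq0$ on $H$ by Lemma \ref{alternative}. The identity \eqref{slices} therefore yields $\int|g_{x_n}|^2\leq2E_{Q_{r+1}}(g)$.

Let $R\geq r+1$ and $L=R^{1/4}$. Using Poincar\'e's inequality in $0<x_n<L$ and \eqref{estimate} in $x_n>L$, we find
\[
\int|g|^2\leq2L^2E_{Q_{r+1}}(g)+CR^ne^{-2kL}.
\]
Also $\int|\nabla g|^2\leq2E_{Q_{r+1}}(g)+C\int|g|^2$ by \eqref{upper}. Combining these inequalities we obtain
\[
f(r)\leq C_2\sqrt R\,(f(r+1)-f(r))+\varepsilon_R,\qquad\varepsilon_R=CR^ne^{-2kR^{1/4}},
\]
that is, $f(r)-\varepsilon_R\leq\theta_R(f(r+1)-\varepsilon_R)$ with $\theta_R=1-(1+C_2\sqrt R)^{-1}$. Now fix $r$, take $R=r+j$ with $j$ a positive integer, and iterate $j$ times:
\[
f(r)\leq\varepsilon_R+CR^n\exp\Big(-\frac{R-r}{1+C_2\sqrt R}\Big).
\]
The right-hand side tends to $0$ as $j\to+\infty$. Hence $f(r)=0$ for every $r$, and $v\equiv0$.\qed

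\end{document}
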